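\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\|{#1}\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Control sets for semigroups generated by quadratic differential operators on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this note we characterize the measurable sets $\omega\subset\R$ from which the harmonic heat equation is null-controllable. Controllability holds in every positive time if and only if, for each $\epsilon>0$, the part of $\omega$ within distance $\epsilon|x|$ of $x$ has measure at least $e^{-o(x^2)}$ as $|x|\to\infty$. The same criterion is valid for every accretive quadratic differential operator on the line with trivial singular space. The harmonic heat equation is null-controllable in some time if and only if the integrals of $e^{x^2}$ over $\omega\cap[0,R]$ and $\omega\cap[-R,0]$ both exceed $e^{cR^2}$ for some $c>0$ and all large $R$. For sets of density $e^{-\theta x^2}$, $0<\theta<1$, the minimal time is exactly $\frac12\artanh\theta$. In higher dimensions we show that the first criterion is necessary but not sufficient.
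\end{abstract}

\section{Introduction and Statement of Results}

This note is concerned with the control problem
\begin{align} \label{control}
\begin{cases}
\p_t u(t,x)+q^w(x,D)u(t,x)=1_\omega(x)f(t,x), \ \ (t,x)\in(0,T)\times\R^n,\\
u(0,x)=u_0(x), \ \ x\in\R^n.
\end{cases}
\end{align}
Here $\omega\subset\R^n$ is measurable, and $q^w(x,D)$ is the Weyl quantization of a quadratic form $q:\R^{2n}\to\C$ with $\Re q\ge0$. The basic example is the harmonic heat equation, for which $q=|\xi|^2+|x|^2$. By \cite{Hormander}, the maximal realization of $q^w(x,D)$ generates a contraction semigroup $G(t)=e^{-tq^w(x,D)}$ on $L^2(\R^n)$. One calls (\ref{control}) \emph{null-controllable in time $T$} if for each $u_0\in L^2(\R^n)$ there is $f\in L^2((0,T)\times\R^n)$ for which $u(T,\cdot)=0$. We write $T_*=T_*(q,\omega)\in[0,\infty]$ for the infimum of such times.

Let $\sigma$ be the standard symplectic form, and let $F$ be the Hamilton matrix of $q$, defined through the polarization of $q$ by $q(X,X')=\sigma(X,FX')$. Our standing assumption is that the singular space of Hitrik and Pravda-Starov \cite{HPS},
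\begin{align}
S=\R^{2n}\cap\bigcap_{j=0}^{2n-1}\ker\left[(\Re F)(\Im F)^j\right],
\end{align}
is trivial. When $n=1$, this allows the complex oscillator $\xi^2+ix^2$ and the Schr\"odinger symbol with absorption $i\xi^2+x^2$, in addition to $\xi^2+x^2$.

For the free heat equation, null-controllability is equivalent to thickness of $\omega$, meaning that $\omega$ occupies a fixed proportion of every ball of some fixed radius \cite{EV}, \cite{WWZZ}. To our knowledge, no counterpart of this theorem has been found for the harmonic heat equation, even on the line. Following \cite{BPS}, Beauchard, Jaming and Pravda-Starov \cite{BJPS} proved that thickness implies $T_*=0$ whenever $S=\{0\}$. Martin and Pravda-Starov \cite{MPS} allowed the radius to grow like $|x|^\delta$, $\delta<1$. For the harmonic heat equation, Dicke, Seelmann and Veseli\'c \cite{DSV} also allowed the proportion to decay like $e^{-C|x|^\beta}$, provided $\beta+\delta<1$. Alphonse and Seelmann \cite{AS} treated a fixed proportion and radii that are linear up to logarithms. In the opposite direction, Miller \cite{MillerCones} showed that $T_*=\infty$ for this equation if $\omega$ lies in a half-space. As Y.~Wang remarks in \cite{Wang}, little else is known about necessary conditions for growing potentials.

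We solve this problem in dimension one. The statement involves the exponents
\begin{align} \label{exponents}
\theta_+(\omega)=\sup_{\epsilon>0}\,\limsup_{|x|\to\infty}\frac{-\log|\omega\cap B(x,\epsilon|x|)|}{|x|^2},
\qquad
\theta_-(\omega)=\sup\Big\{\theta\in\R:\int_\omega e^{\theta|x|^2}dx<\infty\Big\},
\end{align}
both of which lie in $[0,\infty]$.

\begin{theorem} \label{main}
Let $n=1$ and let $\omega\subset\R$ be measurable.
\begin{enumerate}
\item For every $q$ with $\Re q\ge0$ and $S=\{0\}$, we have $T_*=0$ if and only if $\theta_+(\omega)=0$.
\item For $q=\xi^2+x^2$, we have $T_*<\infty$ if and only if, for both choices of sign,
\begin{align} \label{large_time}
\liminf_{R\to\infty}\frac1{R^2}\log\int_0^R1_\omega(\pm x)\,e^{x^2}\,dx>0.
\end{align}
\item For $q=\xi^2+x^2$, with the convention $\tanh\infty=1$, we have
\begin{align} \label{time_bounds}
\min(\theta_-(\omega),1)\le\tanh(2T_*)\le\theta_+(\omega).
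\end{align}
\end{enumerate}
\end{theorem}

\begin{theorem} \label{higher}
Let $n\ge2$.
\begin{enumerate}
\item If $\Re q\ge0$, $S=\{0\}$ and $T_*=0$, then $\theta_+(\omega)=0$.
\item There is a union $\omega$ of unit balls with $\theta_+(\omega)=0$ for which $T_*(|\xi|^2+|x|^2,\omega)=\infty$.
\end{enumerate}
\end{theorem}

A few comments are in order. Consider the harmonic heat equation and the sets
\begin{align*}
\omega=\bigcup_{k\in\mathbb Z}\big[k,\,k+e^{-\theta|k|^\beta}\big], \ \ \theta,\beta>0.
\end{align*}
It follows from \cite{DSV} that $T_*=0$ for $\beta<1$. For $\beta\ge1$, the constant in the spectral inequality of that work grows too quickly for the Lebeau--Robbiano method. Theorem \ref{main} shows that $T_*=0$ precisely when $\beta<2$. If $\beta=2$ and $\theta<1$, then $T_*=\frac12\artanh\theta$, and in all remaining cases $T_*=\infty$. Similarly, the union of the intervals $\pm[2^k,2^k+1]$, $k\ge0$, has $0<T_*<\infty$. An expansion in Hermite functions of the remaining variables extends the results on the harmonic heat equation to cylinders $\omega\times\R^{n-1}$. We do not characterize general control sets when $n\ge2$. Theorem \ref{higher} shows that the answer there must be different.

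Our starting point is the method that White \cite{White} used to prove $L^p$-bounds for $G(t)$. A suitable FBI transform turns $G(t)$ into a linear substitution, as found by Aleman and Viola \cite{AV}. The Bergman form of this substitution then converts the decrease of the exponential weight into Gaussian bounds on the real side. We use these bounds in two ways. They describe the motion of wave packets, which yields the necessity of $\theta_+=0$. They also persist at nearby complex times, where they show that a solution bounded by $e^{\epsilon x^2}$ at a small complex time is bounded in $L^2$ at a later real time. It is therefore enough to estimate the solution, with a loss $e^{\epsilon x^2}$, along a complex ray on which the equation is parabolic. On that ray we recover Cauchy data from two close points of $\omega$ and solve the equation in the $x$ direction. This costs only a fixed power of the local measure of $\omega$, which explains the Gaussian threshold.

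Several further ingredients have earlier sources. Testing observability on heat kernels goes back to Miller \cite{MillerHeat}. Analyticity is the tool used for measurable sets in \cite{AEWZ}, weights singular at $t=0$ are familiar from \cite{FI}, and series solutions in the $x$ direction are used in \cite{MRR}. The dependence of the cost on the length of a small control interval is studied in \cite{Letrouit}. For Points 2 and 3 of Theorem \ref{main} we use the moment method of Fattorini and Russell \cite{FR} on a chain of intervals, keeping close eigenvalues together as in \cite{BBM}.

By duality (Theorem 2.44 of \cite{Coron}), null-controllability in time $T$ for the symbol $\overline q$ is equivalent to the observability inequality
\begin{align} \label{obs}
\norm{G(T)u_0}_{L^2(\R^n)}\le C_T\,Y, \qquad Y:=\Big(\int_0^T\norm{G(t)u_0}_{L^2(\omega)}^2\,dt\Big)^{1/2}, \ \ u_0\in L^2(\R^n).
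\end{align}
Our hypotheses are invariant under $q\mapsto\overline q$, so we work only with (\ref{obs}). Since $G(t)$ is a contraction, (\ref{obs}) at one time implies (\ref{obs}) at all later times.

Section 2 contains the Gaussian bounds. Section 3 contains all the negative statements, including Theorem \ref{higher}. Point 1 of Theorem \ref{main} is completed in Section 4, and Points 2 and 3 in Section 5.

\section{Gaussian Bounds from the FBI Transform Side}

Let $\Re q\ge0$ and $S=\{0\}$. We take the following facts from Propositions 2.1 and 3.1 and Section 4 of \cite{White}. There is an FBI transform $\mathcal Tu(z)=c_\varphi\int e^{i\varphi(z,y)}u(y)\,dy$, with a holomorphic quadratic phase, which is unitary from $L^2(\R^n)$ onto the space of entire functions in $L^2(\C^n,e^{-2\Phi_0}L(dz))$. Here $\Phi_0$ is a strictly convex quadratic form and $L(dz)$ is Lebesgue measure. For some matrix $M$ and all $t\ge0$,
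\begin{align} \label{normal_form}
\mathcal TG(t)\mathcal T^*U(z)=e^{\frac i2t\tr M}U(e^{itM}z)
=C_{\Phi_0}e^{\frac i2t\tr M}\int_{\C^n} e^{2\Psi_0(e^{itM}z,\overline w)}U(w)e^{-2\Phi_0(w)}L(dw),
\end{align}
where $\Psi_0$ is the polarization of $\Phi_0$. The form $R_t(z)=\Phi_0(z)-\Phi_0(e^{itM}z)$ is positive definite for $t>0$, and
\begin{align} \label{phases}
2\Re\Psi_0(z,\overline w)-\Phi_0(z)-\Phi_0(w)=-Q(z-w),\qquad
-\Im\varphi(z,y)-\Phi_0(z)\le-c|y-r(z)|^2.
\end{align}
Here $Q$ is the positive definite Levi form of $\Phi_0$. The real-linear map $r:\C^n\to\R^n$ is the position coordinate under the identification $\C^n\simeq\R^{2n}$ furnished by $\varphi$, so it is onto.

Fix $t_1>0$. For complex $t$ near $t_1$ we still have $R_t(z)\ge c|z|^2$, and (\ref{normal_form}) defines a bounded operator $G(t)$. By (\ref{phases}), its kernel satisfies
\begin{align*}
|K_t(x,y)|\le C\iint e^{-c|x-r(z)|^2-c|z|^2-c|w-e^{itM}z|^2-c|y-r(w)|^2}L(dw)L(dz).
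\end{align*}
The exponent is negative definite in $(x,y,z,w)$, uniformly for $t$ near $t_1$. Hence
\begin{align} \label{kernel_decay}
|K_t(x,y)|\le Ce^{-c(|x|^2+|y|^2)}.
\end{align}

Next, given $y\in\R^n$, choose $w$ with $r(w)=y$ and $|w|\le C|y|$. Define $u_y$ by $\mathcal Tu_y(z)=e^{2\Psi_0(z,\overline w)-\Phi_0(w)}$. Then
\begin{align*}
|\mathcal TG(t)u_y(z)|e^{-\Phi_0(z)}=\big|e^{\frac i2t\tr M}\big|\,e^{-R_t(z)-Q(e^{itM}z-w)},
\end{align*}
and $0\le R_t(z)\le Ct|z|^2$ for $0\le t\le1$. Integrating the square of this expression over the unit ball about $e^{-itM}w$ gives the first of the following bounds. Applying $\mathcal T^*$ and (\ref{phases}) gives the second:
\begin{align} \label{packets}
\norm{G(t)u_y}_{L^2}\ge ce^{-Ct|y|^2},\qquad |G(t)u_y(x)|\le Ce^{-c|x-y_t|^2}, \ \ 0\le t\le1.
\end{align}
Here $y_t=r(e^{-itM}w)$, so that $|y_t-y|\le Ct|y|$.

For the rest of the section let $n=1$, and let $\mathcal V$ be the span of the eigenfunctions $\mathcal T^*z^k$, $k\ge0$. By Egorov's theorem, $\p_z$ and $z$ correspond under $\mathcal T$ to linear forms in $(x,D)$. Thus $\mathcal T^*1$ is a decaying Gaussian, and $\mathcal T^*z^k$ is this Gaussian times a polynomial of degree at most $k$. By linear independence the degree is exactly $k$, so $\mathcal V$ is dense in $L^2(\R)$. On $\mathcal V$, the substitution in (\ref{normal_form}) defines a group $G(t)$, $t\in\C$. When $\Re(tq)\ge0$, it agrees with the contraction $e^{-(tq)^w}$, as one sees on eigenfunctions.

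We claim that $\Re(e^{i\eta}q)$ is positive definite for all small $\eta\ne0$ of a suitable sign. This is clear if $\Re q$ is positive definite. Otherwise the kernel of $\Re q$ is a line $\R X_0$, and $S=\{0\}$ means that $(\Im F)X_0\notin\R X_0$. Thus $\Im q(X_0)=\sigma(X_0,(\Im F)X_0)\ne0$, and any small $\eta$ with $\eta\Im q(X_0)<0$ will do. The two signs lead to arguments that are mirror images in the real $t$-axis. We therefore assume that $\Re(e^{i\eta}q)$ is positive definite for $0<\eta\le\eta_0$, where $\eta_0<1$.

Write $q=\alpha\xi^2+2\beta x\xi+\gamma x^2$ and $m^2=\alpha\gamma-\beta^2$. For small $t$ with $0<\arg t\le\eta_0$, Mehler's formula (see \cite{Hormander}) reads
\begin{align} \label{Mehler}
K_t(x,y)=\Big(\frac{m}{2\pi\alpha\sinh2mt}\Big)^{1/2}\exp\Big(-\frac{m\,[(x^2+y^2)\cosh2mt-2xy]}{2\alpha\sinh2mt}-\frac{i\beta}{2\alpha}(x^2-y^2)\Big).
\end{align}
The exponent equals
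\begin{align*}
-\frac{(x-y)^2}{4\alpha t}+\mathcal O\big(|x-y|^2+|x|\,|x-y|+|t|x^2\big).
\end{align*}
Its first two $x$-derivatives are $\mathcal O(|x-y|/|t|+|x|)$ and $\mathcal O(1/|t|)$. If $\arg t$ stays in a compact subset of $(0,\eta_0]$, then $\Re(1/(\alpha t))\ge c/|t|$, and for small $|t|$ we obtain
\begin{align} \label{kernel_short}
|\p_x^jK_t(x,y)|\le C|t|^{-(1+j)/2}\exp\Big(-\frac{c|x-y|^2}{|t|}+C|t|x^2\Big), \ \ j=0,1,2.
\end{align}

We record these conclusions for later use.

\begin{proposition} \label{bounds}
Let $\Re q\ge0$ and $S=\{0\}$.
\begin{enumerate}
\item Every $t_1>0$ has a complex neighborhood on which (\ref{kernel_decay}) holds uniformly.
\item There are $u_y\in L^2(\R^n)$, $y\in\R^n$, satisfying (\ref{packets}) with $|y_t-y|\le Ct|y|$, where the constants depend only on $q$.
\item If $n=1$, then $G$ extends to a group $G(t)$, $t\in\C$, on a dense space $\mathcal V$ spanned by eigenfunctions. With the sign convention above, $G(t)$ is a contraction for $0\le\arg t\le\eta_0$, and (\ref{kernel_short}) holds for small $|t|$, uniformly for $\arg t$ in compact subsets of $(0,\eta_0]$.
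\end{enumerate}
\end{proposition}

\section{Obstructions to Observability}

Suppose first that (\ref{obs}) holds for all $T>0$, in any dimension. Fix $\epsilon>0$. If $T$ is small, then $|x-y_t|\ge|x-y|/2$ for $t\le T$ and $x\notin B(y,\epsilon|y|)$. Inserting $u_y$ into (\ref{obs}) and using (\ref{packets}), we find
\begin{align*}
e^{-CT|y|^2}\le C_T'\big(|\omega\cap B(y,\epsilon|y|)|+e^{-c\epsilon^2|y|^2}\big),
\end{align*}
with $C$ and $c$ independent of $T$. When $CT<c\epsilon^2$, the last term is negligible as $|y|\to\infty$, so the upper limit in (\ref{exponents}) is at most $CT$. Letting $T\to0$ gives $\theta_+(\omega)=0$. This proves necessity in Point 1 of both theorems.

Now let $n=1$ and $q=\xi^2+x^2$. Then (\ref{Mehler}) holds for all $t>0$ with $\alpha=m=1$ and $\beta=0$, and
\begin{align} \label{kernel_norm}
\norm{K_t(\cdot,y)}_{L^2}^2=K_{2t}(y,y)=(2\pi\sinh4t)^{-1/2}e^{-y^2\tanh2t}.
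\end{align}
Since $x^2e^{\pm2t}+y^2e^{\mp2t}\ge2xy$, we have for $t\ge s>0$
\begin{align} \label{kernel_upper}
K_t(x,y)^2\le C_se^{-|x^2-y^2|},\qquad\text{and}\qquad K_t(x,y)^2\le C_se^{-x^2-y^2}\ \text{ if }xy\le0.
\end{align}
Assume that (\ref{obs}) holds at time $T$, and apply it to $u_0=K_s(\cdot,y)$ with $y\ge1$. Splitting $\omega$ at $0$ and $2y$ gives
\begin{align*}
e^{-y^2\tanh(2T+2s)}\le Ce^{-y^2}\Big(1+\int_{\omega\cap[0,2y]}e^{x^2}dx\Big).
\end{align*}
This and its mirror image prove (\ref{large_time}). If $0<\theta<\min(\theta_-(\omega),1)$, then (\ref{kernel_upper}) also gives $K_t(x,y)^2\le C_se^{\theta(x^2-y^2)}$, whence $Y^2\le Ce^{-\theta y^2}$. Letting $y\to\infty$ and then $s\to0$, we get $\tanh2T\ge\theta$. This is the lower bound in (\ref{time_bounds}).

It remains to prove Point 2 of Theorem \ref{higher}. For each $j\ge1$ choose a maximal $2^jj^{-1/(2n)}$-separated subset of $\{2^j\le|x|<2^{j+1}\}$. It has $\mathcal O(\sqrt j)$ points. Let $\omega$ be the union of the unit balls centered at all these points. The distance from $x$ to the nearest center is $o(|x|)$, so $\theta_+(\omega)=0$.

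The eigenspace of $-\Delta+|x|^2$ for the eigenvalue $2N+n$ has dimension at least $N^{n-1}/(n-1)!$. A normalized element $v$ equals $e^{2N+n}G(1)v$. By Mehler's formula it is entire, with
\begin{align} \label{entire}
|v(x+iy)|\le Ce^{2N-c|x|^2+C|y|^2}.
\end{align}
In particular, $|v|\le e^{C_0N}$ on every complex ball of radius $\sqrt N$ with real center. The eigenvalue equation shows that $v$ vanishes to order $k$ at a point $p$ as soon as $\p^\mu v(p)=0$ for all $|\mu|<k$ with $\mu_1\le1$. These are at most $2k^{n-1}$ linear conditions.

Fix $K>0$. We require that $v$ vanish to order $\lceil KN/\log\log N\rceil$ at the origin. We also require that it vanish to order $\lceil2KN/\log N\rceil$ at each center whose ball meets $\{\sqrt N/\log N\le|x|\le\sqrt N\log N\}$. There are $\mathcal O(\sqrt{\log N}\log\log N)$ such centers. As $n\ge2$, the total number of conditions is $o(N^{n-1})$, so a normalized solution $v$ exists for large $N$. The Schwarz lemma gives $|v|\le e^{(C_0-K)N}$ on $\omega\cap B(0,\sqrt N\log N)$. Using (\ref{entire}) outside this ball, we get $\norm{v}_{L^2(\omega)}\le e^{(C_0+1-K)N}$ for large $N$. Since $\norm{G(T)v}_{L^2}=e^{-(2N+n)T}$ and $K$ is arbitrary, (\ref{obs}) fails for every $T$. This proves Theorem \ref{higher}.

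\section{Observability in Arbitrarily Small Time}

We begin with an elementary way of extracting Cauchy data from a set of positive measure.

\begin{lemma} \label{two_points}
Let $I$ be a closed interval of length $2\rho\ge2$, let $E\subset I$ have positive measure, and let $0<h\le1$. There is a point $a\in E$ such that, for every $f\in C^2(I)$,
\begin{align*}
|f(a)|+|f'(a)|\le\frac{10\rho}{h|E|}\sup_E|f|+h\sup_I|f''|.
\end{align*}
\end{lemma}

\begin{proof}
Cover $I$ by at most $3\rho/h$ intervals of length $h$. One of them meets $E$ in measure at least $h|E|/(3\rho)$. Hence there are $a,b\in E$ with $h|E|/(4\rho)\le b-a\le h$. Now apply Taylor's formula to $f(b)-f(a)$.
\end{proof}

\begin{proposition} \label{small_time}
Let $n=1$, $\Re q\ge0$, $S=\{0\}$ and $\theta_+(\omega)=0$. Then (\ref{obs}) holds for every $T>0$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ so small that
\begin{align} \label{angles}
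\arg(e^{2i\eta}-0.99e^{i\eta})\in[\eta,\eta_0],\qquad \sin(1.01\eta)\le0.55\sin2\eta,
\end{align}
and that $0\le\arg(t-\frac14)\le\eta_0$ whenever $|t|\ge\frac12$ and $0\le\arg t\le2\eta$. Below, $C$ and $c$ depend only on $q$. We shall choose a large $A$, depending only on $q$, and then $\delta,T\in(0,1)$ small in terms of $A$ and $q$. It suffices to treat such $T$. Constants $C_*\ge1$ may also depend on $A,\delta,T$ and $\omega$.

Let $\rho_0(x)$ be the least $\rho\ge1$ with $|\omega\cap[x-\rho,x+\rho]|\ge e^{-\rho^2}$. This function is locally bounded, and $\rho_0(x)=o(|x|)$ because $\theta_+(\omega)=0$. Put
\begin{align*}
\rho(x)=\sup_y\big(\rho_0(y)-\delta|x-y|\big),\qquad I_x=[x-\rho(x),x+\rho(x)].
\end{align*}
Any bound $\rho_0(y)\le\epsilon|y|+C_\epsilon$ with $\epsilon\le\delta$ is inherited by $\rho$. Thus $\rho\ge1$ is $\delta$-Lipschitz, and
\begin{align} \label{rho}
\rho(x)=o(|x|),\qquad|\omega\cap I_x|\ge e^{-\rho(x)^2}.
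\end{align}
By density we may take $0\ne u_0\in\mathcal V$. Set $u(t,x)=G(t)u_0(x)$ for $t\in\C$, and define
\begin{align*}
W_s(x)=\frac{\rho(x)^2}s+sx^2,\qquad Z=\sup_{0<s\le T/2}\ \sup_{x\in\R}\,|u(se^{i\eta},x)|\,e^{-AW_s(x)}.
\end{align*}
Then $Z<\infty$, and $Y>0$ by analyticity. Note that $W_s(x)$ dominates each of $1$, $1/s$, $\rho(x)^2$ and $\rho(x)|x|$. Finally, let
\begin{align*}
\Omega=\{t:0<|t|<T,\ 0<\arg t<2\eta\},\qquad D_s=\{t:|t-se^{i\eta}|\le\kappa s\},\quad\kappa=\eta/400.\end{align*}

\emph{Step 1: late times.} For small $s$, the bound (\ref{kernel_decay}) applies at the complex time $T/8-se^{i\eta}$, with a decay rate $c_0>0$ independent of $s$. Fix one such $s\le T/2$ with $As\le c_0/2$. By (\ref{rho}) we have $AW_s(y)\le\frac34c_0y^2+C_*$. Propagating from $se^{i\eta}$ to $T/8$ therefore gives $\norm{u(T/8)}_{L^2}\le C_*Z$. If $t\in\overline\Omega$ and $|t|\ge T/2$, write $u(t)=G(T/8)G(t-T/4)u(T/8)$. The operator $G(t-T/4)$ is a contraction, so (\ref{kernel_decay}) gives
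\begin{align} \label{late}
\norm{u(t)}_{L^2}+\norm{u(t)}_{L^\infty}\le C_*Z, \ \ t\in\overline\Omega,\ |t|\ge T/2.
\end{align}
It is now enough to prove that $Z\le C_*Y$, and we may assume that $Y\le Z$.

\emph{Step 2: forward propagation.} Let $0<s\le T/2$ and $t\in D_s\cup\{se^{2i\eta}\}$. Then $t'=t-0.99se^{i\eta}$ satisfies $\eta/2\le\arg t'\le\eta_0$ and $cs\le|t'|\le s$. For $x'\in I_x$ and $y\in\R$, the Lipschitz property of $\rho$ gives
\begin{align*}
W_{0.99s}(y)\le1.03\,W_s(x)+C(\delta^2+T^2)\Big(\frac{|x'-y|^2}s+W_s(x)\Big).
\end{align*}
Write $u(t)=G(t')u(0.99se^{i\eta})$. We take $A(\delta^2+T^2)\le1$ so small that (\ref{kernel_short}) applies and its Gaussian factor absorbs the contribution of $|x'-y|^2/s$. Since $|t'|x'^2\le CW_s(x)$, we obtain
\begin{align} \label{forward}
|u(t,x')|+|\p_x^2u(t,x')|\le Ze^{A'W_s(x)}, \ \ x'\in I_x,\qquad A':=1.03A+C.
\end{align}

\emph{Step 3: use of the observation.} Fix $x$, and abbreviate $\rho=\rho(x)$. By (\ref{rho}) and Chebyshev's inequality, the set
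\begin{align*}
E=\Big\{x'\in\omega\cap I_x:\int_0^T|u(t,x')|^2dt\le2e^{\rho^2}Y^2\Big\}
\end{align*}
has measure at least $e^{-\rho^2}/2$. The function
\begin{align*}
g(t)=\frac{\Im(tx^2-\rho^2/t)}{\sin2\eta}=W_{|t|}(x)\,\frac{\sin(\arg t)}{\sin2\eta}
\end{align*}
is harmonic and non-negative on $\Omega$, and it vanishes on $(0,T)$. For $x'\in E$, the function $\log|u(t,x')|-A'g(t)$ is thus subharmonic and bounded above on $\Omega$. By (\ref{late}) and (\ref{forward}), it is at most $\log(C_*Z)$ on $\p\Omega\setminus[0,T]$.

Let $s\le T/2$ and $t\in D_s$, and let $\varpi$ be the harmonic measure of $(0,T)$ in $\Omega$ seen from $t$. Comparison with the sector of radius $2s$ and scaling show that $\varpi\ge\nu$, where $\nu>0$ depends only on $\eta$. Comparison with the upper half-plane shows that the harmonic measure has density at most $C/s$ on $(0,T)$. By Jensen's inequality,
\begin{align*}
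\log|u(t,x')|-A'g(t)\le(1-\varpi)\log(C_*Z)+\frac\varpi2\log\Big(\frac Cs\,e^{\rho^2}Y^2\Big).
\end{align*}
Write $W=W_s(x)$. By (\ref{angles}) we have $g\le0.6\,W$ on $D_s$. Hence
\begin{align} \label{small_on_E}
|u(t,x')|\le C_*Z(Y/Z)^\nu e^{(0.6A'+C)W}, \ \ t\in D_s,\ x'\in E.
\end{align}
Apply Lemma \ref{two_points} on $I_x$ with $h=(Y/Z)^{\nu/2}e^{-0.2A'W}$. From (\ref{forward}) and (\ref{small_on_E}) we get a point $a\in I_x$ such that
\begin{align} \label{Cauchy_data}
B:=\sup_{t\in D_s}\big(|u(t,a)|+|\p_xu(t,a)|\big)\le C_*Z(Y/Z)^{\nu/2}e^{(0.8A'+C)W}.
\end{align}

\emph{Step 4: propagation in $x$.} For $\lambda\in\C$, let $y_0(\lambda,\cdot)$ and $y_1(\lambda,\cdot)$ solve the ordinary differential equation $(q^w+\lambda)y=0$ with Cauchy data $(1,0)$ and $(0,1)$ at $a$. They are entire in $\lambda$. Put $\Lambda=|\lambda|^{1/2}+|x|+\rho$. Since $\alpha\ne0$, Gronwall's inequality for the vector $(y,y'/\Lambda)$ gives
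\begin{align*}
|y_j(\lambda,x)|\le e^{C\rho\Lambda}\le e^{CW+\kappa s|\lambda|/4}.
\end{align*}
Consequently $y_j(\lambda,x)=\sum_{k\ge0}b_{jk}\lambda^k$, where $k!\,|b_{jk}|\le e^{CW}(e\kappa s/4)^k$. Because $u$ is a finite sum of solutions of the form $e^{\lambda t}y(x)$, we have
\begin{align*}
u(t,x)=\sum_{k\ge0}\big(b_{0k}\,\p_t^ku(t,a)+b_{1k}\,\p_t^k\p_xu(t,a)\big).
\end{align*}
Cauchy's estimates on $D_s$ now give $|u(se^{i\eta},x)|\le2e^{CW}B\sum_k(e/4)^k$. By (\ref{Cauchy_data}),
\begin{align*}
|u(se^{i\eta},x)|\le C_*Z(Y/Z)^{\nu/2}e^{(0.83A+C_1)W_s(x)},
\end{align*}
where $C_1$ depends only on $q$. Choose $A$ so that $0.83A+C_1\le A$. Taking the supremum over $s$ and $x$ gives $Z\le C_*Z(Y/Z)^{\nu/2}$. Thus $Z\le C_*Y$, and (\ref{obs}) follows from (\ref{late}).
\end{proof}

Together with Section 3, this proves Point 1 of Theorem \ref{main}.

\section{The Conclusion of the Proof of Theorem \ref{main}}

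From now on $q^w=H=-\p_x^2+x^2$. Let $\lambda_1<\lambda_2<\cdots$ be the Dirichlet eigenvalues of $H$ on a bounded interval $J=(a,b)$, with real normalized eigenfunctions $\phi_\lambda$. Then
\begin{align} \label{spectrum}
\lambda_k\ge\max\big(1,\ (\pi k/|J|)^2,\ \inf_Jx^2\big),\qquad\lambda_{k+1}-\lambda_k\ge2.
\end{align}
The first bound follows from the min-max principle. For the second, let $\phi=\phi_{\lambda_{k+1}}$, which has $k+2$ zeros in $[a,b]$. The non-zero function $f=e^{-x^2/2}(e^{x^2/2}\phi)'$ solves $Hf=(\lambda_{k+1}-2)f$, and by Rolle's theorem it has at least $k+1$ zeros in $J$. Hence $\lambda_{k+1}-2$ is the $k$-th Dirichlet eigenvalue of a subinterval, which is at least $\lambda_k$. Also, differentiating $\phi_\lambda'^2+(\lambda-x^2)\phi_\lambda^2$, we find
\begin{align} \label{endpoints}
\phi_\lambda'(a)^2-\phi_\lambda'(b)^2=2\int_Jx\phi_\lambda^2\,dx\ge2a.
\end{align}
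We write $\mathcal L\psi(z)=\int\psi(t)e^{-zt}dt$ for the Laplace transform.

\begin{lemma} \label{moment}
Let $\Sigma$ and $\Sigma'$ be the Dirichlet spectra of $H$ on two intervals of length at most $\ell$, where $\ell\ge1$. Let $\lambda\in\Sigma$ and $\tau>0$, and put $d=(\ell^2+\lambda)^{-1}$ and $L=\ell^2+\ell\sqrt\lambda$. There is $\psi\in H^1_0(0,\tau)$ such that $\mathcal L\psi(\lambda)=1$, the function $\mathcal L\psi$ vanishes at all points of $\Sigma\cup\Sigma'$ outside $[\lambda-d,\lambda+d]$, and
\begin{align*}
\sup_{[\lambda-d,\lambda+d]}|\mathcal L\psi|\le Ce^\tau,\qquad
\norm{\psi}_{H^1}\le\exp\big(\tau\lambda+C(L/\tau+\sqrt{L\lambda})\big),
\end{align*}
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $P(z)=\prod_\mu\frac{\mu-z}{\mu-\lambda}$, where $\mu$ runs over the prescribed zeros. By (\ref{spectrum}), at most $\ell\sqrt\lambda$ of these are less than $2\lambda$, and at most one lies at distance less than $1$ from $\lambda$. Among the others, the $j$-th closest to $\lambda$ is at distance at least $j/4$. It follows that
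\begin{align*}
\sum_\mu|\mu-\lambda|^{-1}\le d^{-1}+\ell\sqrt\lambda+C\ell^2\le C/d,
\end{align*}
so $|P|\le C$ on $[\lambda-d,\lambda+d]$. For $s\in\R$ and $p=|s|+\lambda$, both $P(is)$ and its partial products are bounded in modulus by
\begin{align*}
\Big(1+\frac pd\Big)\prod_{j\le\ell\sqrt\lambda}\Big(1+\frac{4p}j\Big)\prod_{k\ge1}\Big(1+\frac{2p\ell^2}{\pi^2k^2}\Big)^2\le e^{C_1\sqrt{Lp}}.
\end{align*}
Here we used $\log(1+x)\le\sqrt x$ and the product formula for $\sinh$.

Put $b=6(C_1+1)^2L$. Let $\chi$ be the convolution of the uniform probability densities on the intervals $[0,b/k^2]$, $k>\lceil b/\tau\rceil$. This is a smooth probability density supported in $[0,\tau]$. Each factor of $\mathcal L\chi(is)$ with $k\le\sqrt{b|s|/6}$ has modulus at most $1/3$, so
\begin{align*}
|\mathcal L\chi(is)|\le\exp\big(2+b/\tau-(C_1+1)\sqrt{L|s|}\big).
\end{align*}
Moreover $\mathcal L\chi(\lambda)\ge e^{-\tau\lambda}$, and $\mathcal L\chi\le e^\tau\mathcal L\chi(\lambda)$ on $[\lambda-d,\lambda+d]$. We may therefore take $\psi=P(\p_t)\chi/\mathcal L\chi(\lambda)$. The partial products converge in $H^1(\R)$ by Plancherel's theorem and dominated convergence.
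\end{proof}

\begin{proposition} \label{chain}
There is a function $\tau(\delta)>0$ of $\delta>0$, tending to $0$ as $\delta\to0$, with the following property. Suppose that $0\le\theta<1$ and that, for both signs and all large $R$,
\begin{align} \label{hypothesis}
\int_R^{(1+\delta)R}1_\omega(\pm x)\,e^{\theta x^2}dx\ge1.
\end{align}
Then (\ref{obs}) holds for every $T>5\tau(\delta)+\frac12\artanh\theta$.
\end{proposition}

\begin{proof}
Put $\delta_1=(1+\delta)^3-1$, $\delta_2=\delta_1+\delta_1^2$ and $\tau=\tau(\delta)=C_2(\delta_2+\sqrt{\delta_2})$. If the absolute constant $C_2\ge2$ is large, then $(1+\delta_1)^2\le1+\tau$, and Lemma \ref{moment} gives
\begin{align} \label{psi_bound}
\norm{\psi}_{H^1}\le Ce^{2\tau\lambda}
\end{align}
whenever $\ell\le\delta_1\sqrt\lambda$. The same bound holds whenever $\ell$ stays bounded, with $C$ depending on $\tau$ and on the bound for $\ell$. In what follows, constants may depend on $\omega,\theta,\delta$ and $T$, but not on $u_0$, $j$ or $\lambda$.

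Let $0\ne u_0\in\mathcal V$ and $u(t)=G(t)u_0$. Fix $R_0\ge\max(1,1/\delta)$ so large that (\ref{hypothesis}) holds for $R\ge R_0$, that $(1-\theta^2)R_0^2\ge\theta$, and that $E_0=\omega\cap[-R_0,R_0]$ has positive measure. Let $R_j=(1+\delta)^{2j}R_0$. By (\ref{hypothesis}), there are $a_j,a_j'\in[R_j,(1+\delta)R_j]$ such that
\begin{align} \label{Dirichlet_data}
\norm{u(\cdot,p)}_{L^2(0,T)}\le Ye^{\theta p^2/2}, \ \ p\in\{a_j,-a_j'\}.
\end{align}
Set $J_0=(-a_0',a_0)$ and $J_j=(a_{j-1},a_j)$ for $j\ge1$, so that $1\le|J_j|\le\delta_1a_{j-1}$. We estimate $u$ on these intervals. The intervals to the left of $J_0$ are treated by reflection.

\emph{Step 1: boundary data.} On $J_j$ write $u=v_j+w_j$, where
\begin{align*}
v_j(t)=\sum_{\lambda\in\Sigma_j}c_{j,\lambda}e^{-\lambda t}\phi_{j,\lambda}
\end{align*}
is the Dirichlet solution with initial value $u_0|_{J_j}$. Extend $w_j$ by zero for $t<0$, and as a solution with zero boundary values for $t>T$. Its Fourier transform in time is $\sum_{p\in\p J_j}\widehat{g}_p(s)y_p(s,x)$. Here $g_p=1_{(0,T)}u(\cdot,p)$, and $y_p(s,\cdot)$ solves $(H+is)y=0$ with the value $1$ at $p$ and $0$ at the other endpoint.

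Since $|y_p|''\ge x^2|y_p|$, the maximum principle gives $|y_p(s,x)|\le y_p(0,x)\le1$. Also $He^{\theta x^2/2}\ge0$ for $|x|\ge R_0$. A second use of the maximum principle and (\ref{Dirichlet_data}) therefore give
\begin{align} \label{w_bound}
\norm{w_j(\cdot,x)}_{L^2(0,T)}\le CYe^{\theta x^2/2}, \ \ x\in J_j,\ j\ge0.
\end{align}
The equation for $y_p$ and the bound $|J_j|\ge1$ imply $|\p_xy_p(s,x)|\le C(1+x^2+|s|)$. For $\psi\in H_0^1(0,\tau)$, write $w_j^\psi(x)=\int\psi(t)w_j(t,x)\,dt$, and define $u^\psi$ and $v_j^\psi$ in the same way. By Plancherel's theorem,
\begin{align} \label{w_derivative}
|(w_j^\psi)'(x)|\le C(1+x^2)Ye^{\theta a_j^2/2}\norm{\psi}_{H^1}, \ \ x\in\overline{J_j}.
\end{align}
We shall estimate $v_j$ through the quantities
\begin{align*}
B_j=\sup_{\lambda\in\Sigma_j}e^{-3\tau\lambda}|c_{j,\lambda}|\max_{\p J_j}|\phi_{j,\lambda}'|.
\end{align*}

\emph{Step 2: the central interval.} Let $\lambda\in\Sigma_0$ and $\phi=\phi_{0,\lambda}$. Take $\psi$ from Lemma \ref{moment} with $\Sigma=\Sigma'=\Sigma_0$. Then $c_{0,\lambda}\phi=u^\psi-w_0^\psi$, so (\ref{psi_bound}) and (\ref{w_bound}) give $|c_{0,\lambda}|\norm{\phi}_{L^2(E_0)}\le CYe^{2\tau\lambda}$.

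Let $m=\sup_{J_0}(|\phi|+|\phi'|)$, so that $m\ge|J_0|^{-1/2}$ and $|\phi''|\le C\lambda m$. By Gronwall's inequality, $|\phi|+|\phi'|\ge e^{-C_3\sqrt\lambda}m$ throughout $\overline{J_0}$. By Chebyshev's inequality, $|\phi|\le C\norm{\phi}_{L^2(E_0)}$ on at least half of $E_0$. Lemma \ref{two_points}, with $h$ a small multiple of $\lambda^{-1}e^{-C_3\sqrt\lambda}$, now yields $m\le e^{C\sqrt\lambda}\norm{\phi}_{L^2(E_0)}$. Hence $|c_{0,\lambda}|m\le CYe^{3\tau\lambda}$, and
\begin{align} \label{base}
B_0\le CY,\qquad\norm{v_0(t)}_{L^2(J_0)}\le CY, \ \ t\ge4\tau.
\end{align}

\emph{Step 3: from one interval to the next.} Let $j\ge1$, $p=a_{j-1}$ and $\lambda\in\Sigma_j$, so that $\lambda\ge p^2$. Take $\psi$ from Lemma \ref{moment} with $\Sigma=\Sigma_j$ and $\Sigma'=\Sigma_{j-1}$. We can use $\ell=\delta_1p$ if $j\ge2$ and a fixed $\ell$ if $j=1$, so (\ref{psi_bound}) applies. By (\ref{spectrum}), at most one $\lambda'\in\Sigma_{j-1}$ lies in $[\lambda-d,\lambda+d]$. Computing $(u^\psi)'(p)$ from both sides gives
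\begin{align*}
c_{j,\lambda}\phi_{j,\lambda}'(p)+(w_j^\psi)'(p)=\mathcal L\psi(\lambda')\,c_{j-1,\lambda'}\phi_{j-1,\lambda'}'(p)+(w_{j-1}^\psi)'(p),
\end{align*}
where the term containing $\lambda'$ is absent if no such eigenvalue exists. By (\ref{endpoints}), the maximum in the definition of $B_j$ is attained at $p$. Using (\ref{w_derivative}) and $a_j^2\le(1+\tau)p^2$, we obtain
\begin{align*}
B_j\le CB_{j-1}+Cp^2Ye^{\theta a_j^2/2-\tau p^2}\le CB_{j-1}+CYe^{\theta a_{j-1}^2/2}.
\end{align*}
With (\ref{base}), this gives $B_j\le C^{j+1}Ye^{\theta a_{j-1}^2/2}$. Since $|\phi_{j,\lambda}'(p)|\ge1$ by (\ref{endpoints}), and $\sum_{\lambda\in\Sigma_j}e^{-2\tau\lambda}\le C$ by (\ref{spectrum}), it follows that
\begin{align} \label{v_bound}
\norm{v_j(t)}_{L^2(J_j)}\le C^{j+1}Ye^{\theta a_{j-1}^2/2}, \ \ t\ge4\tau.
\end{align}

\emph{Step 4: smoothing.} Choose $\theta<\theta'<\tanh(2T-10\tau)$. The points $a_j$ grow geometrically, so (\ref{w_bound}), (\ref{base}) and (\ref{v_bound}) can be summed to give
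\begin{align*}
\int_{4\tau}^{5\tau}\int_\R|u(t,x)|^2e^{-\theta'x^2}\,dx\,dt\le CY^2.
\end{align*}
For $4\tau<t<5\tau$, the identity (\ref{kernel_norm}) and the Cauchy--Schwarz inequality give
\begin{align*}
\norm{u(T)}_{L^2}\le\int_\R|u(t,y)|\,\norm{K_{T-t}(\cdot,y)}_{L^2}\,dy\le C\Big(\int_\R|u(t,y)|^2e^{-\theta'y^2}dy\Big)^{1/2}.
\end{align*}
Squaring and integrating in $t$ proves (\ref{obs}).
\end{proof}

We can now finish. Assume (\ref{large_time}). Then there is $c\in(0,1)$ such that both integrals in (\ref{large_time}) exceed $e^{2c^2R^2}$ for large $R$. The interval $[0,cR]$ contributes at most $Re^{c^2R^2}$. Hence, for large $R$,
\begin{align*}
\int_{cR}^R1_\omega(\pm x)\,e^{(1-c^2)x^2}dx\ge e^{c^2R^2}-R\ge1.
\end{align*}
This is (\ref{hypothesis}) with $\theta=1-c^2$ and $1+\delta=1/c$, and therefore $T_*<\infty$.

Finally, the upper bound in (\ref{time_bounds}) is trivial if $\theta_+(\omega)\ge1$. Otherwise, let $\theta_+(\omega)<\theta_1<\theta<1$ and $\delta>0$. Choose $\epsilon\in(0,1)$ with $\theta(1-\epsilon)^2\ge\theta_1$ and $1+\epsilon\le(1+\delta)(1-\epsilon)$. For large $|x|$ we have $|\omega\cap B(x,\epsilon|x|)|\ge e^{-\theta_1x^2}$, which gives (\ref{hypothesis}) with $R=(1-\epsilon)|x|$. Thus $T_*\le5\tau(\delta)+\frac12\artanh\theta$. Letting $\delta\to0$ and $\theta\to\theta_+(\omega)$ gives $\tanh(2T_*)\le\theta_+(\omega)$. In view of Section 3, all the assertions of Theorem \ref{main} are now established.

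\end{document}
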